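\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\da}{{A\bowtie^f\! J}}
\newcommand{\X}{[\![X]\!]}
\newcommand{\LX}{(\!(X)\!)}
\newcommand{\sss}{{\rm Spec}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}

\swapnumbers
\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{cor}[thm]{\textsc{Corollary}}
\newtheorem{lem}[thm]{\textsc{Lemma}}
\newtheorem{prop}[thm]{\textsc{Proposition}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\textsc{Definition}}
\newtheorem{ex}[thm]{\textsc{Example}}

\title{The exact Krull dimension of an amalgamated algebra along an ideal, and the rings $A+XB[\![X]\!]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\da$ be the amalgamated algebra defined by a ring homomorphism $f:A\to B$ and an ideal $J$ of $B$. We replace the bounds of D'Anna, Finocchiaro and Fontana for $\dim(\da)$ by an equality, valid without any hypothesis, and we find the best possible bounds in terms of their invariants. We then determine all the numerical relations among these invariants for the finite dimensional domains $A+XB\X$. This answers in the negative their question on the lower bound of Dobbs and Khalis. The main step is the construction, for all $1\le\ell\le h\le\infty$, of a one-dimensional local domain $(B,\m)$ with $\hgt(\m\X)=\ell$ and $\dim(B\X)=h+1$.
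\end{abstract}

\section{Introduction}

Given a homomorphism $f:A\to B$ of commutative rings and an ideal $J$ of $B$, the {\it amalgamation of $A$ with $B$ along $J$} is the ring
$$
\da:=\{(a,f(a)+j)\mid a\in A,\ j\in J\}\subseteq A\times B,
$$
introduced in \cite{dff1}. The rings $D+M$, $A+XB[X]$ and $A+XB\X$ are all of this type. Put $U:=\sss(B)\setminus V(J)$ and
$$
\delta_{(f,J)}:=\sup\{\hgt(Q)\mid Q\in U,\ f^{-1}(Q+J)=(0)\}.
$$
D'Anna, Finocchiaro and Fontana \cite[Proposition 4.4 and Theorem 4.9]{dff} proved that
$$
\dim(\da)\ge\max\{\dim(U),\ \dim(A)+1+\delta_{(f,J)}\}
$$
and that, when $\da$ is finite dimensional and $J\ne B$,
$$
\dim(\da)\le\max\big\{\dim(A),\ \dim(A/f^{-1}(J))+\min\{\dim(B),1+\dim(U)\}\big\}.
$$
We show in Theorem \ref{formula} that, in all cases,
\begin{equation}\label{eq:main}
\dim(\da)=\max\Big\{\dim(A),\ \sup_{Q\in U}\big(\hgt(Q)+1+\dim(A/f^{-1}(Q+J))\big)\Big\}.
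\end{equation}
We deduce the exact set of values of $\dim(\da)$ allowed by the five invariants in the two bounds (Theorem \ref{range}). The proof of (\ref{eq:main}) is elementary, and belongs to the analysis of chains in pullbacks developed by Fontana \cite{F} and Cahen \cite{C}. For domains, the case of a maximal ideal $J$ is in \cite[Theorem 2.11]{abdfk}, and the height of $I$ in a ring $D+I$ is computed in \cite[Lemme 1.2]{fik2}.

The harder problem is to understand what (\ref{eq:main}) says about power series. Let $A\subseteq B$ be domains, let $B\LX:=B\X[X^{-1}]$, and set
\begin{align*}
\lambda''_{(A,B)}&:=\sup\{\hgt(\q\X)\mid \q\in\sss(B),\ \q\cap A=(0)\},\\
\delta''_{(A,B)}&:=\sup\{\hgt(Q)\mid Q\in\sss(B\X),\ X\notin Q,\ (Q+XB\X)\cap A=(0)\}.
\end{align*}
Dobbs and Khalis \cite[Theorem 11]{doka} proved that
\begin{equation}\label{eq:dk}
\begin{split}
1+\max\{\dim(A)+\lambda''_{(A,B)},\ \dim(B\LX)\}&\le\dim(A+XB\X)\\
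&\le1+\dim(A)+\dim(B\LX).
\end{split}
\end{equation}
In \cite[Corollary 4.14]{dff}, the number $\lambda''_{(A,B)}$ is replaced by $\delta''_{(A,B)}\ge\lambda''_{(A,B)}$, and \cite[Remark 4.15]{dff} asks whether the two always agree, as their polynomial analogues do. They do not. Every pair $1\le\lambda''_{(A,B)}\le\delta''_{(A,B)}\le\infty$ occurs, even with $A$ a field and $B$ a one-dimensional local domain (Corollary \ref{question}). More generally, Theorem \ref{six} lists all the finite values of
$$
\big(\dim(A),\ \dim(B),\ \lambda''_{(A,B)},\ \delta''_{(A,B)},\ \dim(B\LX),\ \dim(A+XB\X)\big).
$$

The closest earlier work on this side concerns the size of $\dim(B\X)$. Kang and Park \cite{kp} showed that it can be finite and greater than $2\dim(B)+1$. Recently, Tran, Vo and Nguyen \cite{tvn} obtained every integer value $\ge2$ with $(B,\m)$ a one-dimensional local domain. In their rings a longest chain passes through $\m\X$, so $\lambda''_{(A,B)}=\delta''_{(A,B)}$ for every subring $A$. We need the opposite behaviour: long chains that cannot be rerouted through $\m\X$.

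After the preliminaries of Section 2, we treat general amalgamations in Section 3. In Section 4 we construct the one-dimensional domains, using the dimension formula to bound their power series rings. Section 5 is devoted to $A+XB\X$.

\section{Preliminaries}

Rings are commutative with unity, and local rings need not be Noetherian. Heights and dimensions may be $\infty$. The dimension of the zero ring or of the empty space is $-1$, and $\sup\emptyset=-1$.

Let $p_A$ and $p_B$ be the projections of $\da$ to $A$ and $B$. For $P\in\sss(A)$ and $Q\in U$, write $P':=p_A^{-1}(P)$ and $\overline Q:=p_B^{-1}(Q)$. If $A$ is a subring of $B$ and $A\cap J=(0)$, then $p_B$ identifies $\da$ with $A+J$.

\begin{prop}\label{spec}{\rm \cite[Proposition 2.6]{dff}}
The map $P\mapsto P'$ is an order isomorphism of $\sss(A)$ onto the set of primes of $\da$ containing $\{0\}\times J$. The map $Q\mapsto\overline Q$ is an order isomorphism of $U$ onto the set of the remaining primes.
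\end{prop}

In particular, no $P'$ is contained in a $\overline Q$, and $\hgt(\overline Q)=\hgt(Q)$. The inclusions in the other direction are described by the following extension of \cite[Proposition 4.4(1)]{dff}.

\begin{lem}\label{incl}
For $Q\in U$ and $P\in\sss(A)$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $\overline Q\subseteq P'$.
\item[\rm(ii)] $f^{-1}(Q+J)\subseteq P$.
\item[\rm(iii)] Some prime $\q$ of $B$ satisfies $Q+J\subseteq\q$ and $f^{-1}(\q)\subseteq P$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $p_A(\overline Q)=f^{-1}(Q+J)$, so (i) and (ii) are equivalent. If (ii) holds, then $Q+J$ misses the multiplicative set $f(A\setminus P)$, and so does some prime containing $Q+J$. This gives (iii). Clearly (iii) implies (ii).
\end{proof}

\section{Krull dimension of $\da$}

For $\q\in V(J)$, define
$$
\eta(\q):=\sup\{\hgt(Q)\mid Q\in U,\ Q\subseteq\q\}.
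$$
Note that $\eta(\q)+1\le\min\{\hgt(\q),1+\dim(U)\}$.

\begin{thm}\label{formula}
Let $f:A\to B$ be any ring homomorphism and $J$ any ideal of $B$.
\begin{enumerate}
\item[\rm(1)] For each $P\in\sss(A)$,
$$
\hgt(P')=\max\Big\{\hgt(P),\ \sup_{\q\in V(J),\ f^{-1}(\q)\subseteq P}\big(\eta(\q)+1+\hgt(P/f^{-1}(\q))\big)\Big\}.
$$
\item[\rm(2)] Formula {\rm(\ref{eq:main})} holds, and
$$
\dim(\da)=\max\Big\{\dim(A),\ \dim(U),\ \sup_{\q\in V(J)}\big(\eta(\q)+1+\dim(A/f^{-1}(\q))\big)\Big\}.
$$
\item[\rm(3)] In the last formula, $\dim(A)$ can be omitted if $f^{-1}(J)=(0)$, and $\dim(U)$ can be omitted if $J\subseteq\Jac(B)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{spec}, a finite chain ending at $P'$ either comes from a chain of $A$ ending at $P$, or has the form
$$
\overline Q_0\subset\dots\subset\overline Q_t\subset P_0'\subset\dots\subset P_s'=P'.
$$
In the second case, Lemma \ref{incl} gives $\q\in V(J)$ with $Q_t\subseteq\q$ and $f^{-1}(\q)\subseteq P_0$. Hence $t\le\eta(\q)$ and $s\le\hgt(P/f^{-1}(\q))$. Conversely, let $\q\in V(J)$. By the same lemma, any chain in $U$ below $\q$ can be placed under any chain of $A$ from $f^{-1}(\q)$ to $P$.

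(2) The displayed formula follows by taking the supremum of the heights of all $P'$ and $\overline Q$. By Lemma \ref{incl}, for $Q\in U$ we have
$$
\dim(A/f^{-1}(Q+J))=\sup\{\dim(A/f^{-1}(\q))\mid\q\in V(Q+J)\},
$$
both sides being $-1$ when $Q+J=B$. Since the terms with $\eta(\q)=-1$ are at most $\dim(A)$, we obtain (\ref{eq:main}).

(3) If $A\to B/J$ is injective, each minimal prime of $A$ is $f^{-1}(\q)$ for some $\q\in V(J)$, so the supremum is at least $\dim(A)$. If $J\subseteq\Jac(B)$, each $Q\in U$ lies in some $\q\in V(J)$, so the supremum is at least $\dim(U)$.
\end{proof}

The next consequence will supply all the upper bounds for the rings that we construct.

\begin{cor}\label{noeth}
Let $H$ be a Noetherian ring, $J\subseteq\Jac(H)$ an ideal generated by $n$ elements, and $A$ a subring of $H$ with $A\cap J=(0)$. Then
$$
\dim(A+J)\le n+\sup\{\hgt(\p)+\dim(A/(\p\cap A))\mid\p\in\sss(H/J)\}.
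$$
\end{cor}

\begin{proof}
By Krull's height theorem, $\eta(\q)+1\le\hgt(\q)\le n+\hgt(\q/J)$ for $\q\in V(J)$. Apply Theorem \ref{formula}(3).
\end{proof}

We now determine exactly what the invariants of \cite{dff} say about $\dim(\da)$.

\begin{thm}\label{range}
Let $a,a',b,u,\delta,d$ be integers, and put $m:=\min\{b,u+1\}$. There exist $f:A\to B$ and a proper ideal $J$ of $B$ with
\begin{gather*}
\dim(A)=a,\quad\dim(A/f^{-1}(J))=a',\quad\dim(B)=b,\\
\dim(U)=u,\quad\delta_{(f,J)}=\delta,\quad\dim(\da)=d
\end{gather*}
if and only if the following conditions hold.
\begin{enumerate}
\item[\rm(a)] $0\le a'\le a$, $\ -1\le\delta\le u\le b$ and $\delta<b$. If $\delta\ge0$, then $a'=a$.
\item[\rm(b)] $\displaystyle\max\{u,a+1+\delta\}\le d\le
\begin{cases}
\max\{a,a'+m\}&\text{if }\delta=-1,\\
\max\{u,\delta+1\}&\text{if }\delta\ge0,\ a=0,\\
a+\max\{\delta+1,m-1\}&\text{if }\delta\ge0,\ a\ge1.
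\end{cases}$
\end{enumerate}
Moreover, $A$ and $B$ can be chosen Noetherian.
\end{thm}

\begin{proof}
{\it Necessity.} If $Q\in U$ and $f^{-1}(Q+J)=(0)$, then $Q$ is not maximal, $f^{-1}(J)=(0)$, and $A$ embeds in the domain $B/Q$. This gives (a). The lower bound in (b) follows from (\ref{eq:main}).

For the upper bound we use Theorem \ref{formula}(2). Since $u\le m$ and $\eta(\q)+1\le m$, the case $\delta=-1$ is clear. Let $\delta\ge0$, so that $A$ is a domain. A prime $\q\in V(J)$ with $f^{-1}(\q)=(0)$ contributes at most $\delta+1+a$. Any other $\q$ contributes at most $m+a-1$, and there is no such $\q$ if $a=0$.

{\it Sufficiency.} Let $k$ be a field and $A_0:=k[z_1,\dots,z_a]$. Take $A:=A_0$ if $\delta\ge0$, and $A:=A_0\times k$ otherwise. For $0\le e\le a$, regard $K_e:=k(z_1,\dots,z_e)$ as an $A$-algebra through $A_0$, with $z_j\mapsto0$ for $j>e$. Let $(B,J)$ be the direct product of the following pairs:
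\begin{enumerate}
\item[(1)] $K_{a'}[t_1,\dots,t_b]$ with the zero ideal;
\item[(2)] $K_0[t_1,\dots,t_u]$ with the unit ideal, if $u\ge0$;
\item[(3)] $K_a[t_1,\dots,t_{\delta+1}]_{(t_1,\dots,t_{\delta+1})}$ with its maximal ideal, if $\delta\ge0$;
\item[(4)] $K_{d-m}[t_1,\dots,t_m]_{(t_1,\dots,t_m)}$ with its maximal ideal, if $d>\max\{u,a+1+\delta\}$.
\end{enumerate}
When (4) is present, (b) gives $0\le d-m\le a'$, hence $m\ge1$; it also gives $d-m<a$ if $\delta\ge0$. Thus $f^{-1}(J)$ is the kernel of $A\to K_{a'}$, $\dim(B)=b$ and $\dim(U)=u$. Only (3) contributes to $\delta_{(f,J)}$, which is therefore $\delta$. In Theorem \ref{formula}(2), the pair (1) contributes $a'$, the pair (3) contributes $a+1+\delta$, and the pair (4) contributes $d$. Hence $\dim(\da)=d$.
\end{proof}

When $\delta\ge0$, the upper bound of \cite{dff} is $a+m$. Theorem \ref{range} shows that it is never attained if $a\ge1$ and $\delta+1<m$.

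We next specialize Theorem \ref{formula} to polynomials, where it turns the bounds of \cite[Theorem 2.1]{fik} into an equality, and to power series. For a prime $\q$ of a ring $B$, write $(\q,X):=\q+XB\X$ and
$$
h(\q):=\sup\{\hgt(Q)\mid Q\in\sss(B\X),\ X\notin Q,\ Q\subseteq(\q,X)\}.
$$
Since $X\in\Jac(B\X)$, we have
\begin{equation}\label{eq:h}
\hgt(\q)\le\hgt(\q\X)\le h(\q),\qquad\dim(B\LX)=\sup_\q h(\q).
\end{equation}

\begin{cor}\label{comp}
For every extension $A\subseteq B$ of nonzero rings,
\begin{align*}
\dim(A+XB[X])&=1+\sup\{\hgt(\q[X])+\dim(A/(\q\cap A))\mid\q\in\sss(B)\},\\
\dim(A+XB\X)&=1+\sup\{h(\q)+\dim(A/(\q\cap A))\mid\q\in\sss(B)\}.
\end{align*}
If $B$ is a domain, then $h((0))=0$ and $\delta''_{(A,B)}=\sup\{h(\q)\mid\q\cap A=(0)\}$.
\end{cor}

\begin{proof}
By the special chain theorem \cite[Theorem 1]{bmrh}, a prime of $B[X]$ lying over $\q$ and different from $\q[X]$ has height $\hgt(\q[X])+1$. So, for $J=XB[X]$, we have $\eta(\q+J)=\hgt(\q[X])$ and $\dim(U)\le1+\sup_\q\hgt(\q[X])$. For $J=XB\X$, we have $\eta((\q,X))=h(\q)$. Both formulas now follow from Theorem \ref{formula}. If a prime $Q\subseteq XB\X$ misses $X$, then $Q=XQ$, so $Q=(0)$. The last equality is Lemma \ref{incl} with $P=(0)$.
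\end{proof}

\section{Power series over one-dimensional domains}

Our aim is to prescribe $\hgt(\q\X)$ and $h(\q)$ independently. We first produce the required chains over an auxiliary ring $C$, which may have large dimension. We then pass to a subring of $C$ that keeps these chains but has very few primes.

Throughout this section, $L$ is a countable field, $\pi$ is an indeterminate, and $\mathfrak c:=2^{\aleph_0}$.

\begin{defn}
An $L[\![\pi]\!]$-algebra $C$ is {\it admissible} if $|C|=\mathfrak c$, $\pi$ is a regular nonunit of $C$, and $C[1/\pi]$ has finitely many maximal ideals.

For any ring $C$ containing $\pi$, let $\Sigma(C)$ be the set of primes of $C\X$ that miss $X$ and contain a series whose constant term is a power of $\pi$. Let $\n$ be a prime of $C$ containing $\pi$. We denote by $\ell^*(\n)$ (respectively, $h^*(\n)$) the supremum of the number of terms of the finite chains in $\Sigma(C)$ whose terms are contained in $\n\X$ (respectively, in $(\n,X)$).
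\end{defn}

Clearly $1\le\ell^*(\n)\le h^*(\n)$. If $C$ is a domain, we can add $(0)$ and $(\n,X)$ to such a chain, so
\begin{equation}\label{eq:star}
h^*(\n)\le\dim(C\X)-1.
\end{equation}
If moreover $C[1/\pi]$ is a field, then $\Sigma(C)$ consists of all nonzero primes missing $X$. Indeed, such a prime contains a series with nonzero constant term, and this term divides a power of $\pi$.

Intersecting a ring of power series with a field is a classical source of examples (see \cite{hrw}), and the transfinite choice of the field below is in the spirit of \cite{heit}.

\begin{prop}\label{descent}
Every admissible ring $C$ contains an uncountable domain $B\supseteq L[\pi]$ with the following properties.
\begin{enumerate}
\item[\rm(1)] $B[1/\pi]$ is a field and $B/\pi B=C/\pi C$. Hence $\n\mapsto\n\cap B$ is an order isomorphism from the primes of $C$ containing $\pi$ onto the nonzero primes of $B$.
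\item[\rm(2)] If $\q=\n\cap B$ for such a prime $\n$, then $\hgt(\q\X)=\ell^*(\n)$ and $h(\q)=h^*(\n)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first find a subfield $F\supseteq L(\pi)$ of $C[1/\pi]$ such that $C[1/\pi]=F+C$. Let $K_1,\dots,K_s$ be the residue fields of $C[1/\pi]$ at its maximal ideals. Each contains $L(\!(\pi)\!)$. List the elements of $C[1/\pi]$ as $(y_\alpha)_{\alpha<\mathfrak c}$. We define increasing subfields $F_\alpha$ with $|F_\alpha|\le\max\{\aleph_0,|\alpha|\}$, starting from $F_0:=L(\pi)$ and taking unions at limit ordinals.

Given $F_\alpha$, fewer than $\mathfrak c$ elements of each $K_i$ are algebraic over the image of $F_\alpha$. So there is $t\in L[\![\pi]\!]$ such that, for every $i$, the image of $y_\alpha+t$ in $K_i$ is transcendental over that of $F_\alpha$. Every nonzero polynomial over $F_\alpha$ then takes a unit value at $y_\alpha+t$. Thus $F_{\alpha+1}:=F_\alpha(y_\alpha+t)$ is a subfield of $C[1/\pi]$, strictly larger than $F_\alpha$. The union $F$ of these fields is uncountable, and $C[1/\pi]=F+C$.

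Set $B:=F\cap C$. Then $B[1/\pi]=F$, so $B$ is uncountable. The $B$-module $M:=C/B\cong C[1/\pi]/F$ is an $F$-vector space. So $\pi$ acts bijectively on $M$, and the snake lemma gives (1).

Let $\mathcal G$ be the multiplicative set of the series in $B\X$ whose constant term is a power of $\pi$. Each $g\in\mathcal G$ acts bijectively on $M\X=C\X/B\X$, because its constant term acts bijectively on $M$. The snake lemma gives
\begin{equation}\label{eq:iso}
B\X/gB\X\cong C\X/gC\X.
\end{equation}
Suppose that $g'\in C\X$ has constant term $\pi^m$. Since $C=B+\pi^mC$, we can choose $c_1,c_2,\ldots\in C$ successively so that $g'\cdot(1+c_1X+c_2X^2+\cdots)\in\mathcal G$. Therefore every member of $\Sigma(C)$ meets $\mathcal G$, and any two members contain a common element of $\mathcal G$. By (\ref{eq:iso}), contraction is an order isomorphism $\Sigma(C)\to\Sigma(B)$.

The primes $\n\X$ and $(\n,X)$ contain $\pi\in\mathcal G$ and contract to $\q\X$ and $(\q,X)$. So (\ref{eq:iso}) also shows that contraction preserves and reflects inclusion in each of them. Finally, the only prime of $B\X$ that misses $X$ and is not in $\Sigma(B)$ is $(0)$. This proves (2).
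\end{proof}

Our admissible rings will be defined by growth conditions. Let $R$ be a domain, and let $s_0=1,s_1,s_2,\ldots$ be nonzero elements of $R$ such that $s_is_j$ divides $s_{i+j}$. Put $E_j:=s_j^{-1}R$. Then $E_j\subseteq E_{j+1}$ and $E_iE_j\subseteq E_{i+j}$, and $\Omega:=\bigcup_jE_j$ is a localization of $R$.

Let $Y=(Y_1,Y_2,\ldots)$ be a list of $n$ indeterminates, with $0\le n\le\infty$. Let $\Omega[\![Y]\!]$ be the domain of all formal sums $\sum a_\alpha Y^\alpha$. For integers $c\ge0$, put $\omega_c(j):=j^2+cj$, and define
\begin{align*}
G_+(R)&:=\Big\{\sum_{\alpha\ne0}a_\alpha Y^\alpha\ \Big|\ a_\alpha\in E_{|\alpha|^2}\text{ for all }\alpha\Big\},\\
H_+(R)&:=\Big\{\sum_{\alpha\ne0}a_\alpha Y^\alpha\ \Big|\ \text{for some $c$, }\ a_\alpha\in E_{\omega_c(|\alpha|)}\text{ for all }\alpha\Big\}.
\end{align*}
We shall use two properties of these weights:
\begin{enumerate}
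\item[(W1)] $\omega_c(i)+\omega_c(j)\le\omega_c(i+j)$;
\item[(W2)] given $c,e,t\ge0$, there is $c'$ such that $\omega_c(j+e)+t\le\omega_{c'}(j)$ for all $j\ge1$.
\end{enumerate}
They show that $H(R):=\Omega+H_+(R)$ is a ring, and that $R_0+G_+(R)$ is a subring of it for every subring $R_0$ of $R$. The division argument in part (3) below is of the same kind as the one used in \cite[Section 3]{tvn}.

\begin{lem}\label{growth}
With this notation, the following statements hold.
\begin{enumerate}
\item[\rm(1)] $H_+(R)\subseteq\Jac(H(R))$. If $n<\infty$, the ideal $H_+(R)$ is generated by $Y_1,\dots,Y_n$.
\item[\rm(2)] For each subring $R_0$ of $R$, the ring $R_0+H_+(R)$ is integral over $R_0+G_+(R)$.
\item[\rm(3)] If $R$ is Noetherian and $n<\infty$, then $H(R)$ is Noetherian.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $g\in H_+(R)$, then $\sum_{N\ge0}g^N\in H(R)$ by (W1). If $n<\infty$, write $g=\sum Y_ig_i$ by assigning each monomial to one variable dividing it. Then $g_i\in H(R)$ by (W2).

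(2) Let $g\in H_+(R)$ satisfy the bound $\omega_c$, and put $N:=c+1$. If $j_1,\dots,j_N\ge1$ have sum $j$, then
\begin{equation}\label{eq:squares}
j^2-\sum_ij_i^2=\sum_{i\ne i'}j_ij_{i'}\ge(N-1)j.
\end{equation}
So $\sum_i\omega_c(j_i)\le j^2$, and $g^N\in G_+(R)$.

(3) Let $I$ be a nonzero ideal of $H(R)$. Let $I^*\subseteq\Omega[Y]$ be the homogeneous ideal generated by the lowest degree forms of the elements of $I$. Every nonzero form in $I^*$ is itself the lowest degree form of an element of $I$. Choose nonzero forms $\varphi_1,\dots,\varphi_r$ generating the ideal $I^*\cap R[Y]$ of $R[Y]$. Let $e_i:=\deg\varphi_i$, and let $g_i\in I$ have lowest degree form $\varphi_i$. We claim that the $g_i$ generate $I$.

Let $g\in I$. After multiplication by a unit of $\Omega$, its constant term lies in $R=E_0$. By (W2), there is $c$ such that, for all $j\ge0$ and all $i$, the degree $j$ part of $g$ and the degree $e_i+j$ part of $g_i$ have coefficients in $E_{\omega_c(j)}$. Call a series {\it bounded} if its degree $j$ part has coefficients in $E_{\omega_c(j)}$ for all $j\ge0$.

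Put $g^{(0)}:=g$. Suppose that $g^{(j)}\in I$ is bounded and has order at least $j$, and let $\psi$ be its degree $j$ part. Then $s_{\omega_c(j)}\psi\in I^*\cap R[Y]$. Hence $\psi=\sum_iq_{ij}\varphi_i$, where $q_{ij}$ is a form of degree $j-e_i$ with coefficients in $E_{\omega_c(j)}$, and $q_{ij}=0$ if $j<e_i$. The series
$$
g^{(j+1)}:=g^{(j)}-\sum_iq_{ij}g_i\in I
$$
has order at least $j+1$, and it is bounded by (W1). By (W2), each $q_i:=\sum_jq_{ij}$ belongs to $H(R)$, and $g=\sum_iq_ig_i$.
\end{proof}

Call an admissible ring $C$ {\it of type $(\ell,h)$} if it has exactly one prime $\n$ containing $\pi$, and $C=L+\n$, $\ell^*(\n)=\ell$, $h^*(\n)=h$. The next proposition is the source of the gap between the two invariants.

\begin{prop}\label{blockI}
For $0\le n\le\infty$, there is an admissible ring of type $(1,n+1)$.
\end{prop}

\begin{proof}
Take $V:=L[\![\pi]\!]$, $s_j:=\pi^j$ and $n$ indeterminates $Y$. Put $C:=V+G_+(V)$ and $R:=V\X$. Geometric series show that $C$ is local, with maximal ideal $\n=\pi V+G_+(V)$. Expanding first with respect to $Y$, we get
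$$
C\X=R+G_+(R),\qquad\n\X=\pi R+G_+(R).
$$
Inequality (\ref{eq:squares}) holds for every $N\ge1$, and there $j\ge N$. Hence
\begin{equation}\label{eq:nil}
g^N\in\pi^{N(N-1)}G_+(R)\qquad(g\in G_+(R),\ N\ge1),
\end{equation}
and the same holds over $V$. In particular, $\sqrt{\pi C}=\n$ and $\sqrt{\pi C\X}=\n\X$. By Lemma \ref{growth}, the ring $H(V)=L(\!(\pi)\!)+H_+(V)$ is local and integral over $C[1/\pi]$. So $C[1/\pi]$ is local. As there are only countably many monomials, $|C|=\mathfrak c$, and $C$ is admissible.

{\it We have $\ell^*(\n)=1$.} Let $Q\in\Sigma(C)$ with $Q\subseteq\n\X$. Choose $g\in Q$ whose value at $X=0$ is a power of $\pi$. Write $g=g_0+g_+$ with $g_0\in R$ and $g_+\in G_+(R)$. Then $g_0\ne0$, so $g_0=\pi^ev$ with $v\in R\setminus\pi R$. Take $N:=e+1$. By (\ref{eq:nil}), $Q$ contains
$$
g_0^N-(-g_+)^N=\pi^{eN}(v^N+w)\qquad\text{for some }w\in G_+(R).
$$
Since $v^N+w\notin\n\X$, we get $\pi\in Q$. Thus $Q=\n\X$.

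{\it We have $h^*(\n)\ge n+1$.} For each integer $i$ with $0\le i\le n$, let $Q_i$ be the kernel of the homomorphism
$$
C\X\subseteq R[1/\pi][\![Y]\!]\longrightarrow L(\!(\pi)\!)[\![Y]\!]
$$
that sends $X$ to $\pi$ and $Y_1,\dots,Y_i$ to $0$, and fixes the other variables. This prime contains $\pi-X$ and misses $X$, so it is in $\Sigma(C)$. It lies in $(\n,X)$, the only maximal ideal of $C\X$. The $Q_i$ form a strict chain, since $Y_i\in Q_i\setminus Q_{i-1}$.

{\it We have $h^*(\n)\le n+1$.} We may assume $n<\infty$. Since $H(R)/H_+(R)=R[1/\pi]$, Lemma \ref{growth} and Corollary \ref{noeth} give
$$
\dim(C\X)=\dim(R+H_+(R))\le n+\dim(R)=n+2.
$$
Now use (\ref{eq:star}).
\end{proof}

The following rings are a variant of those of \cite{tvn}, where $L=\overline{\mathbb Q}$, and the chain in the proof is theirs. We give the argument because we need other fields $L$.

\begin{prop}\label{blockII}
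For $1\le r\le\infty$, there is an admissible ring of type $(r+1,r+1)$.
\end{prop}

\begin{proof}
Let $\Lambda:=L[Z_1,Z_2,\ldots]$ be a polynomial ring in $r$ variables. List its nonzero elements as $p_1,p_2,\ldots$, and put $s_j:=\prod_{i\ge1}p_i^{\lfloor j/i\rfloor}$. Use the single indeterminate $Y=\pi$, and set $\n:=G_+(\Lambda)$ and $C:=L+\n$.

Here $\Omega$ is the quotient field of $\Lambda$. By Lemma \ref{growth}(1), every nonzero element of $H(\Lambda)$ is a unit times a power of $\pi$. So $H(\Lambda)$ is a discrete valuation ring, and $L+H_+(\Lambda)$ has exactly two primes, by Proposition \ref{spec}. By Lemma \ref{growth}(2), $\sss(C)=\{(0),\n\}$. Thus $C[1/\pi]$ is a field and $C$ is admissible.

Put $R:=\Lambda\X$ and $S:=\Lambda\setminus\{0\}$. Then
$$
C\X=L\X+G_+(R),\qquad\n\X=G_+(R),\qquad H(R)/H_+(R)=S^{-1}R.
$$
Suppose $r<\infty$. Then $\dim(R)=r+1$ and every maximal ideal of $R$ meets $S$, so $\dim(S^{-1}R)\le r$. Lemma \ref{growth} and Corollary \ref{noeth} give $\dim(C\X)\le1+r+\dim(L\X)=r+2$. By (\ref{eq:star}), $h^*(\n)\le r+1$.

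For the lower bound, let $r$ be arbitrary. As $L$ is countable, there are $\tau_1,\tau_2,\ldots\in XL\X$ algebraically independent over $L$. For each integer $i$ with $0\le i\le r$, let $\p_i$ be the kernel of the substitution $R\to R$ given by $Z_j\mapsto\tau_j$ for $j\le i$. Then $\p_i\cap S=\emptyset$ and $\p_i\cap L\X=(0)$. So the prime
$$
Q_i:=C\X\cap(S^{-1}\p_i)[\![\pi]\!]
$$
is contained in $\n\X$ and misses $\pi$. Moreover, $\pi(Z_i-\tau_i)\in Q_i\setminus Q_{i-1}$ for $i\ge1$. Hence $Q_1\subset\dots\subset Q_i\subset\n\X$ is a chain of nonzero primes missing $X$, and therefore a chain in $\Sigma(C)$. This gives $\ell^*(\n)\ge r+1$.
\end{proof}

\begin{prop}\label{types}
For $1\le\ell\le h\le\infty$, there is an admissible ring of type $(\ell,h)$.
\end{prop}

\begin{proof}
By Propositions \ref{blockI} and \ref{blockII}, there are admissible rings $C_1=L+\n_1$ of type $(1,h)$ and $C_2=L+\n_2$ of type $(\ell,\ell)$. Put $\n:=\n_1\times\n_2$ and $C:=L+\n\subseteq C_1\times C_2$, with $L[\![\pi]\!]$ embedded diagonally. Then $C[1/\pi]=C_1[1/\pi]\times C_2[1/\pi]$ and $\sqrt{\pi C}=\n$. In particular, $C$ is admissible.

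The projections $C\X\to C_i\X$ are surjective, and the product of their kernels is zero. So the chains in $\Sigma(C)$ are exactly the inverse images of the chains in $\Sigma(C_1)$ and of the chains in $\Sigma(C_2)$. The inverse images of $\n_i\X$ and $(\n_i,X)$ are $\n\X$ and $(\n,X)$. Hence $\ell^*(\n)=\max\{1,\ell\}=\ell$ and $h^*(\n)=\max\{h,\ell\}=h$.
\end{proof}

\begin{thm}\label{onedim}
Let $L$ be a countable field and $1\le\ell\le h\le\infty$. There is a one-dimensional local domain $B=L+\m$, with maximal ideal $\m$, such that
$$
\hgt(\m\X)=\ell,\qquad h(\m)=\dim(B\LX)=h,\qquad\dim(B\X)=h+1.
$$
\end{thm}

\begin{proof}
Apply Proposition \ref{descent} to a ring of type $(\ell,h)$. For the last equality, note that the only primes of $B\X$ containing $X$ are the maximal ideal and $XB\X$, and that the latter has height one.
\end{proof}

\section{Krull dimension of $A+XB\X$}

We can now answer the question of \cite[Remark 4.15]{dff}.

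\begin{cor}\label{question}
As $A\subseteq B$ ranges over the extensions of domains, the pairs $(\lambda''_{(A,B)},\delta''_{(A,B)})$ are exactly $(0,0)$ and the pairs $(\ell,h)$ with $1\le\ell\le h\le\infty$. Each of the latter occurs with $A$ a field and $B$ a one-dimensional local domain.
\end{cor}

\begin{proof}
By Corollary \ref{comp} and (\ref{eq:h}), $\lambda''_{(A,B)}\le\delta''_{(A,B)}$. If $\lambda''_{(A,B)}=0$, as happens for $A=B$, then $(0)$ is the only prime of $B$ over $(0)$, so $\delta''_{(A,B)}=h((0))=0$. For the other pairs, take $A=L$ in Theorem \ref{onedim}.
\end{proof}

Thus $h(\q)$ cannot be replaced by $\hgt(\q\X)$ in Corollary \ref{comp}. The following theorem gives the optimal form of the bounds (\ref{eq:dk}).

\begin{thm}\label{six}
Let $a,b,\lambda,\delta,u,d$ be nonnegative integers. There is an extension of domains $A\subseteq B$ with
\begin{gather*}
\dim(A)=a,\quad\dim(B)=b,\quad\lambda''_{(A,B)}=\lambda,\quad\delta''_{(A,B)}=\delta,\\
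\dim(B\LX)=u,\quad\dim(A+XB\X)=d
\end{gather*}
if and only if the following conditions hold.
\begin{enumerate}
\item[\rm(a)] $\lambda\le\delta\le u$ and $b\le u$.
\item[\rm(b)] If $\lambda=0$, then $\delta=0$. If $b=0$, then $u=0$. If $a=0$, then $\delta=u$ and $b\le\lambda$.
\item[\rm(c)] $1+\max\{a+\delta,\ u\}\le d\le a+\max\{\delta+1,\ u\}$.
\end{enumerate}
Moreover, $A$ can be taken to be a polynomial ring over any given countable field $k$.
\end{thm}

\begin{proof}
{\it Necessity.} Conditions (a) and (b) follow from (\ref{eq:h}) and Corollaries \ref{comp} and \ref{question}. By Corollary \ref{comp}, $d$ is the supremum of $1+h(\q)+\dim(A/(\q\cap A))$. In particular $d\ge1+u$. The supremum over the primes with $\q\cap A=(0)$ is $1+\delta+a$, and any other prime contributes at most $1+u+(a-1)$. This proves (c).

{\it Sufficiency.} If $b=0$, then $\lambda=\delta=u=0$ and $d=a+1$. In this case take a polynomial ring in $a$ variables over $k$ and its quotient field.

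Assume $b\ge1$, so that $u\ge1$, and let $L:=k(z_1,\dots,z_a)$. If $\delta=u$, then (c) says that $d=1+a+\delta$. If $\delta<u$, then (c) shows that $e:=d-1-u$ satisfies $0\le e\le a-1$. Let $C$ be the direct product of the following admissible rings:
\begin{enumerate}
\item[(1)] a ring $C_1$ of type $(\lambda,\delta)$, if $\delta\ge1$;
\item[(2)] a ring $C_2$ of type $(1,u)$, if $\delta<u$;
\item[(3)] $C_3:=\Lambda+\pi K[\![\pi]\!]$, where $\Lambda:=L[w_1,\dots,w_{b-1}]$ and $K$ is its quotient field.
\end{enumerate}
We have $C_3/\sqrt{\pi C_3}=\Lambda$ and $C_3\X=\Lambda\X+\pi K[\![X,\pi]\!]$. In Corollary \ref{noeth}, each of the two primes of $K\X$ contributes $b$ to the supremum, so $\dim(C_3\X)\le b+1$. By (\ref{eq:star}), $h^*(\n)\le b$ for every prime $\n$ of $C_3$ containing $\pi$.

The ring $C$ is admissible, and $\ell^*$ and $h^*$ can be computed in the relevant factor. Let $B\subseteq C$ be given by Proposition \ref{descent}. Then $\dim(B)=1+\dim(C/\pi C)=b$.

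Since $B/\pi B=\prod_iC_i/\pi C_i$, we can choose $x_1,\dots,x_a\in B$ so that the class of $x_j$ is that of $z_j$ in the factor (1), of $z_j$ or $0$ in the factor (2) according as $j\le e$ or $j>e$, and of $0$ in the factor (3). Each coset of $\pi B$ is uncountable, so we can choose $x_j$ transcendental over $k(x_1,\dots,x_{j-1})$. Then $A:=k[x_1,\dots,x_a]$ is a polynomial ring. By Proposition \ref{descent}, the primes $\q$ of $B$ are as follows.
$$
\begin{array}{l|c|c|c|c}
\q&\q\cap A&\dim(A/(\q\cap A))&\hgt(\q\X)&h(\q)\\ \hline
(0)&(0)&a&0&0\\
\text{from }C_1\ (\text{if }\delta\ge1)&(0)&a&\lambda&\delta\\
\text{from }C_2\ (\text{if }\delta<u)&(x_{e+1},\dots,x_a)\ne(0)&e&1&u\\
\text{from }C_3&(x_1,\dots,x_a)&0&\le b&\le b
\end{array}
$$
The primes in the last row lie over $(0)$ only when $a=0$, and then $b\le\lambda$. Hence $\lambda''_{(A,B)}=\lambda$ and $\delta''_{(A,B)}=\delta$. Since $b\le u$, we also get $\dim(B\LX)=u$. Finally, Corollary \ref{comp} shows that $\dim(A+XB\X)$ is $1+a+\delta=d$ if $\delta=u$, and $\max\{1+a+\delta,\ 1+u+e\}=d$ if $\delta<u$.
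\end{proof}

\begin{ex}
Let $n\ge1$, and take $a=\delta=u=n$ and $b=\lambda=1$ in Theorem \ref{six}. Then $\dim(A+XB\X)=2n+1$, which is also the lower bound of \cite[Corollary 4.14]{dff}. The lower bound in (\ref{eq:dk}) is $n+2$. So the two bounds can differ by any amount, with all the rings involved finite dimensional.
\end{ex}

For domains one always has $\dim(A+XB[X])\ge\dim(B[X])$ \cite[Theorem 2.1]{fik}. Our last result shows that this too fails for power series, and measures the failure exactly when $A$ is a field. It also shows that $\eta(\q)+1$ cannot be replaced by $\hgt(\q)$ in Theorem \ref{formula}, even for a nonzero principal prime ideal $J$ of a domain.

\begin{prop}
Let $B$ be a domain with $1\le u:=\dim(B\LX)<\infty$. Then
$$
u+1\le\dim(B\X)\le2u,
$$
and $\dim(k+XB\X)=u+1$ for every subfield $k$ of $B$. For each $u\ge1$ and each countable field $k$, every value in this interval is attained by a domain $B\supseteq k$.
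\end{prop}

\begin{proof}
The lower bound holds because $X\in\Jac(B\X)$, and the equality follows from Corollary \ref{comp}. For the upper bound, it suffices to consider a chain
$$
(0)=Q_0\subset\dots\subset Q_t\subset(\q_0,X)\subset\dots\subset(\q_s,X),\qquad X\notin Q_t.
$$
Recall that $\dim(B)\le u$. If $\q_0=(0)$, then $t=0$ and $s\le u$. Otherwise $t\le u$ and $s\le u-1$. In both cases $t+1+s\le2u$.

For $u=1$, the ring $B=k[\![\pi]\!]$ gives the only value. Let $u\ge2$ and $0\le c\le u-1$. Put $\Lambda:=k[z_1,\dots,z_c]$, with quotient field $L$. Let $T=L+\m$ be given by Theorem \ref{onedim} with $(\ell,h)=(1,u)$, and set $B:=\Lambda+\m$. Then $B\X=\Lambda\X+\m\X$ is the amalgamation of $\Lambda\X$ with $T\X$ along $J:=\m\X$.

The set $V(J)$ consists of $\m\X$ and $(\m,X)$, which contract to $(0)$ and $X\Lambda\X$. There is a prime of $T\X$ of height $u$ that misses $X$, and it lies in $U$ because $\hgt(\m\X)=1<u$. Hence $\eta(\m\X)=0$ and $\eta((\m,X))=\dim(U)=u$. By Theorem \ref{formula},
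$$
\dim(B\X)=\max\{1+(c+1),\ u+1+c\}=u+1+c.
$$
If a prime $P$ of $\Lambda\X$ misses $X$, then Theorem \ref{formula}(1) gives $\hgt(P')=1+\hgt(P)\le1+c\le u$. Therefore $\dim(B\LX)=u$.
\end{proof}

\end{document}
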